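\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\exend}{\hfill$\Diamond$}

\title[Supertile-shuffling extended symmetries]{A Cancellation Argument for Supertile-shuffling Extended Symmetries of $\Z^d$-Substitution Subshifts}
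\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bustos-Gajardo, Luz and Ma\~nibo that the supertile-shuffling extended symmetries of a primitive block substitution are computable. The defining identity concerns supertiles of all large levels. We show that two consecutive levels cancel, so that the identity only has to be tested on the substitution rule itself. The same cancellation shows that a letter exchange combined with a rigid motion preserves the supertile hierarchy if and only if it commutes with a power of the substitution whose exponent is at most the column number. This bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

The symmetries of a subshift $\X\subseteq\A^{\Z^d}$ are the homeomorphisms of $\X$ that commute with the shift action. Rotations and reflections of the lattice do not commute with this action, but they normalise it. They are therefore studied within the \emph{extended symmetry group} $\mathcal{N}(\X)$, the normaliser of $\Z^d$ in $\mathrm{Homeo}(\X)$; see \cite{BRY}. When $\X=\X_\theta$ comes from a substitution $\theta$, one would like to read off elements of this group from the rule $\theta$.

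For constant-length substitutions in one dimension, the symmetry group is computable \cite{CQY}. The letter exchange maps in it were described in \cite{LMe} in the bijective case, and in general by M\"ullner and Yassawi \cite{MY}, who use the \emph{minimal sets} of \cite{LMu}. In higher dimensions, conjugacy of minimal aperiodic constant-shape substitution shifts is decidable \cite{CL}, and the extended symmetries of bijective block substitutions are treated in \cite{B,BLM23}. Outside the bijective class, $\mathcal{N}(\X_\theta)$ can realise every matrix in $\mathrm{GL}(2,\Z)$; see \cite{CP}.

Bustos-Gajardo, Luz and Ma\~nibo \cite{BLM25} singled out the \emph{supertile-shuffling} extended symmetries. These are given by a permutation $\tau$ of $\A$ and a matrix $A$ which together send $\theta^n(a)$ to $\theta^n(\tau(a))$, for every letter $a$ and all large $n$. Their main theorem \cite[Thm.~1]{BLM25} states that these maps can be computed when $\theta$ is an aperiodic primitive block substitution with column number $1<c_\theta<|\A|$. The proof passes to a power of $\theta$ with suitable idempotent columns and builds two encodings of the minimal sets. It then derives three conditions on the resulting permutations, and carries these to all levels with a cocycle identity.

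In Section~\ref{sec:shuffling}, we prove their theorem in the following explicit form. Here, $\D$ is the support of $\theta$, the maps $\theta_{\bj}$ are its columns, and $\W$ is the group of lattice symmetries of the box $\D$, which acts on $\D$ by $\bj\mapsto A\odot\bj$; see Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $\theta$ be a primitive block $\Z^d$-substitution on $\A$. A pair $(\tau,A)$ is supertile-shuffling if and only if $A\in\W$ and
\begin{equation}\label{eq:level-one}
\tau\circ\theta_{\bj}=\theta_{A\odot\bj}\circ\tau\qquad\text{for all }\bj\in\D.
\end{equation}
There is an algorithm that lists the supertile-shuffling elements of $\mathcal{N}(\X_\theta)$ using $O(|\W|\,|\A|^2\,|\D|)$ table look-ups.
\end{theorem}

That \eqref{eq:level-one} passes to higher levels is routine. The point is the converse, and its proof fits in one line. If $g=(\tau,A)$ shuffles the levels $n$ and $n+1$, then the supertile $P=\theta^n(a)$ satisfies
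\[
g\,\theta(P)=\theta^{n+1}(\tau(a))=\theta(gP).
\]
For large $n$, every letter occurs in $P$, and so $g$ commutes with $\theta$. The argument needs no minimal sets, encodings or recognisability, and no assumption on the height or the column number.

Two looser readings of `supertile-shuffling' also occur in \cite{BLM25}. In Section~3.2 of that paper, $\theta$ may be replaced by a power, and in its Section~2.4 the map is only asked to permute the supertiles of each large level. In Section~\ref{sec:powers}, we show that these two readings agree, and that the same cancellation handles them.

\begin{theorem}\label{thm:powers}
Let $\theta$ be a primitive block $\Z^d$-substitution on $\A$, and let $g=(\tau,A)$ with $\tau$ a permutation of $\A$ and $A\in\W$. The following are equivalent.
\begin{enumerate}
\item[\textnormal{(i)}] For infinitely many $n$, $g$ maps some $n$-supertile to an $n$-supertile.
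\item[\textnormal{(ii)}] For every $n$, $g$ permutes the $n$-supertiles.
\item[\textnormal{(iii)}] $g$ is supertile-shuffling for $\theta^r$, for some $r$ with $1\leqslant r\leqslant c_\theta$.
\item[\textnormal{(iv)}] $g$ is supertile-shuffling for $\theta^r$, for some $r\geqslant1$.
\end{enumerate}
In particular, all such pairs are found by applying Theorem~\ref{thm:main} to $\theta,\theta^2,\dots,\theta^{c_\theta}$.
\end{theorem}

The closest precedent for Theorem~\ref{thm:powers} is \cite[Prop.~3.10]{CQY}. For an injective primitive aperiodic constant-length substitution of height one, it shows that a symmetry acting trivially on the maximal equicontinuous factor commutes with $\theta^{c_\theta!}$. The idea of finding such a power by applying the pigeonhole principle across levels is a familiar one; compare \cite{CQY,ST}. Equality of powers of word morphisms was studied in \cite{Ruo}.

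Finally, in Section~\ref{sec:minsets}, we deduce the three-condition criterion of \cite[Sec.~3.3]{BLM25} from Theorem~\ref{thm:main}. The results of \cite{BLM25} on height lattices and irregular fibres are separate from its main theorem, and we do not discuss them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Shifts and substitutions}

Let $\A$ be a finite alphabet with symmetric group $\Sigma_\A$. The group $\Z^d$ acts on $\A^{\Z^d}$ by $(\sigma_{\bn}x)_{\bp}=x_{\bp+\bn}$. Fix $Q=\mathrm{diag}(\ell_1,\dots,\ell_d)$ with integers $\ell_k\geqslant2$, and put
\[
\D^{(n)}=\prod_{k=1}^d\{0,\dots,\ell_k^n-1\},\qquad \D=\D^{(1)}.
\]
A \emph{block substitution} is a map $\theta\colon\A\to\A^{\D}$; see \cite{Frank,BG}. It acts on patterns by $\theta(P)_{Q\bp+\bj}=\theta(P_{\bp})_{\bj}$. The pattern $\theta^n(a)\in\A^{\D^{(n)}}$ is an \emph{$n$-supertile}, and one has
\begin{equation}\label{eq:blocks}
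\theta^n(P)_{Q^n\bp+\bi}=\theta^n(P_{\bp})_{\bi}\qquad\text{for }\bp\in\mathrm{supp}(P),\ \bi\in\D^{(n)}.
\end{equation}
The \emph{columns} of $\theta^n$ are the maps $\theta^n_{\bi}\colon a\mapsto\theta^n(a)_{\bi}$. The \emph{column number} $c_\theta$ is the least value of $|\theta^n_{\bi}(\A)|$ over all $n\geqslant1$ and $\bi\in\D^{(n)}$.

Throughout, $\theta$ is \emph{primitive}: for all large $n$, every $n$-supertile contains every letter. A finite pattern is \emph{legal} if a translate of it occurs in a supertile, and $\X_\theta$ consists of the configurations whose finite subpatterns are all legal. We call $\theta$ \emph{aperiodic} if no point of $\X_\theta$ has a non-zero period.

\subsection{Extended symmetries}

An \emph{extended symmetry} of $\X_\theta$ is a homeomorphism $\Phi$ of $\X_\theta$ for which there is an $A\in\mathrm{GL}(d,\Z)$ with $\Phi\circ\sigma_{\bn}=\sigma_{A\bn}\circ\Phi$ for all $\bn\in\Z^d$. Every pair $g=(\tau,A)\in\Sigma_\A\times\mathrm{GL}(d,\Z)$ defines a radius-zero homeomorphism $\Phi_g$ of the full shift via
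\[
\Phi_g(x)_{A\bp}=\tau(x_{\bp}).
\]
It satisfies $\Phi_g\circ\sigma_{\bn}=\sigma_{A\bn}\circ\Phi_g$, so it is an extended symmetry of $\X_\theta$ as soon as $\Phi_g(\X_\theta)=\X_\theta$. If $\theta$ is aperiodic, this relation recovers $A$ from $\Phi_g|_{\X_\theta}$, and the letter at the origin then recovers $\tau$. Distinct pairs thus give distinct maps. This is the only role of aperiodicity.

Let $\W$ be the group of signed permutation matrices that commute with $Q$. It has at most $2^dd!$ elements.

\begin{lemma}\label{lem:box}
Let $n\geqslant1$ and $A\in\mathrm{GL}(d,\Z)$. Then $A\D^{(n)}$ is a translate of $\D^{(n)}$ if and only if $A\in\W$.
\end{lemma}

\begin{proof}
If $A\D^{(n)}$ is a translate of $\D^{(n)}$, then $A$ permutes the edge directions of its convex hull. As $A$ is unimodular, $A\be_k=\pm\be_{\pi(k)}$ for some permutation $\pi$. Comparing edge lengths gives $\ell_k=\ell_{\pi(k)}$, that is, $AQ=QA$. The converse is clear.
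\end{proof}

For $A\in\W$ and $\bi\in\D^{(n)}$, let $A\odot\bi$ be $A\bi$ translated back into $\D^{(n)}$. Explicitly, if $A\be_k=\pm\be_{\pi(k)}$, coordinate $\pi(k)$ of $A\odot\bi$ is $i_k$ for the plus sign and $\ell_k^n-1-i_k$ for the minus sign. Since $\ell^{m+n}-1-(\ell^np+i)=\ell^n(\ell^m-1-p)+(\ell^n-1-i)$, we have
\begin{equation}\label{eq:digits}
A\odot(Q^n\bp+\bi)=Q^n(A\odot\bp)+A\odot\bi\qquad\text{for }\bp\in\D^{(m)},\ \bi\in\D^{(n)},
\end{equation}
where the three actions are on $\D^{(m+n)}$, $\D^{(m)}$ and $\D^{(n)}$, respectively. A pair $g=(\tau,A)$ with $A\in\W$ acts bijectively on the patterns $P\in\A^{\D^{(n)}}$ by
\[
(gP)_{A\odot\bi}=\tau(P_{\bi}).
\]
Up to translation, this is what $\Phi_g$ does to an occurrence of $P$.

\section{Supertile-shuffling extended symmetries}\label{sec:shuffling}

\subsection{Supertile-shuffling}

For $g=(\tau,A)\in\Sigma_\A\times\W$ and $n\geqslant1$, consider the condition
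\begin{equation}\label{eq:Cn}
g\,\theta^n(a)=\theta^n(\tau(a))\qquad\text{for all }a\in\A.\tag{$C_n$}
\end{equation}
In terms of columns, it reads $\theta^n_{\bi}\circ\tau=\tau\circ\theta^n_{A^{-1}\odot\bi}$ for all $\bi\in\D^{(n)}$. In particular, $(C_1)$ is Eq.~\eqref{eq:level-one}.

\begin{definition}[{\cite[Sec.~3.1]{BLM25}}]\label{def:shuffling}
A pair $g=(\tau,A)$, and with it the map $\Phi_g$, is \emph{supertile-shuffling} for $\theta$ if $A$ preserves every box $\D^{(n)}$ up to translation and $(C_n)$ holds for all large $n$.
\end{definition}

By Lemma~\ref{lem:box}, the first requirement says that $A\in\W$. From now on, $g=(\tau,A)$ is an element of $\Sigma_\A\times\W$. We first record that substituted patterns can be compared block by block.

\begin{lemma}\label{lem:blockwise}
Let $P,R\in\A^{\D^{(m)}}$. Then $g\,\theta^n(P)=\theta^n(R)$ if and only if $g\,\theta^n(P_{\bp})=\theta^n(R_{A\odot\bp})$ for all $\bp\in\D^{(m)}$. In particular,
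\begin{equation}\label{eq:letters}
g\,\theta^n(P)=\theta^n(gP)\iff g\,\theta^n(a)=\theta^n(\tau(a))\text{ for every letter $a$ in $P$}.
\end{equation}
\end{lemma}

\begin{proof}
By Eqs.~\eqref{eq:blocks} and \eqref{eq:digits}, the entries of $g\,\theta^n(P)$ and $\theta^n(R)$ at $Q^n(A\odot\bp)+A\odot\bi$ are the entries of $g\,\theta^n(P_{\bp})$ and $\theta^n(R_{A\odot\bp})$ at $A\odot\bi$. For Eq.~\eqref{eq:letters}, take $R=gP$.
\end{proof}

\begin{proposition}\label{prop:forward}
If $(C_r)$ holds, then $(C_{mr})$ holds for all $m\geqslant1$, and $\Phi_g\in\mathcal{N}(\X_\theta)$.
\end{proposition}

\begin{proof}
By Eq.~\eqref{eq:letters} and induction on $m$,
\[
g\,\theta^r(\theta^{mr}(a))=\theta^r(g\,\theta^{mr}(a))=\theta^{(m+1)r}(\tau(a)).
\]
By primitivity, each legal pattern occurs in some $\theta^{mr}(a)$. Its image then occurs in $\theta^{mr}(\tau(a))$ and is legal. Hence $\Phi_g(\X_\theta)\subseteq\X_\theta$, and equality holds because $\Phi_g$ has finite order.
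\end{proof}

\subsection{Main result}

The next lemma is the cancellation described in the introduction.

\begin{lemma}\label{lem:cancel}
Let $a,b\in\A$ and $n,r\geqslant1$. Suppose that $\theta^n(a)$ contains every letter, and that
\[
g\,\theta^n(a)=\theta^n(b)\qquad\text{and}\qquad g\,\theta^{n+r}(a)=\theta^{n+r}(b).
\]
Then $(C_r)$ holds.
\end{lemma}

\begin{proof}
For $P=\theta^n(a)$, we have $g\,\theta^r(P)=\theta^r(\theta^n(b))=\theta^r(gP)$. Now apply Eq.~\eqref{eq:letters}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $g$ is supertile-shuffling, Lemma~\ref{lem:cancel} with $n$ large, $r=1$ and $b=\tau(a)$ gives $(C_1)$. Conversely, by Proposition~\ref{prop:forward}, $(C_1)$ implies that every $(C_n)$ holds and that $\Phi_g\in\mathcal{N}(\X_\theta)$. Testing Eq.~\eqref{eq:level-one} on the finite set $\Sigma_\A\times\W$ is therefore an algorithm of the required kind.

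For the stated cost, fix a letter $a_0$. For each $A\in\W$ and $b\in\A$, put $\tau(a_0)=b$ and extend $\tau$ by the rule
\[
\tau(\theta_{\bj}(a)):=\theta_{A\odot\bj}(\tau(a)),
\]
applied once for each $\bj\in\D$ and each letter $a$ that has received a value. Discard $(A,b)$ if some letter receives two different values. Otherwise, primitivity shows that $\tau$ is defined on all of $\A$, and it satisfies Eq.~\eqref{eq:level-one} by construction. Its image is closed under all columns, so it is all of $\A$, and $\tau$ is a permutation. Every solution of Eq.~\eqref{eq:level-one} is found in this way, with $b=\tau(a_0)$. Each of the $|\W|\,|\A|$ trials takes $O(|\A|\,|\D|)$ look-ups.
\end{proof}

\begin{remark}
The search in the second paragraph is the usual isomorphism test for connected deterministic automata. That $\tau$ is determined by one of its values is also used in \cite{BLM23}. Note further that the rectangular shape only serves to identify $\W$ and to obtain Eq.~\eqref{eq:digits}. The arguments therefore apply to any primitive digit substitution, for the matrices that commute with $Q$ and preserve $\D$ up to translation.
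\end{remark}

\begin{example}
The substitution
\[
\theta\colon\quad a\mapsto aacbaa,\qquad b\mapsto bcaacc,\qquad c\mapsto bbaabc
\]
is analysed with minimal sets in \cite[Sec.~3.3]{BLM25}. Here, $\W=\{\pm1\}$. Only $\theta(a)$ contains a letter four times, so $(C_1)$ forces $\tau(a)=a$ and $g\,\theta(a)=\theta(a)$. This leaves $(\mathrm{id},1)$ and $((b\,c),-1)$. Reversal followed by $(b\,c)$ fixes $\theta(a)$ and interchanges $\theta(b)$ and $\theta(c)$, so these are exactly the supertile-shuffling pairs. \exend
\end{example}

\section{Powers of the substitution}\label{sec:powers}

By Theorem~\ref{thm:main} applied to $\theta^r$, a pair is supertile-shuffling for $\theta^r$ precisely when it satisfies $(C_r)$. By Proposition~\ref{prop:forward}, it then defines an extended symmetry of $\X_\theta$. The assumption $A\in\W$ in Theorem~\ref{thm:powers} is no restriction, as Lemma~\ref{lem:box} shows that no other matrix maps an $n$-supertile to an $n$-supertile for $n\geqslant1$.

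\begin{proof}[Proof of Theorem~\ref{thm:powers}]
The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(i) are immediate.

Assume (i) and fix $n$. There are letters $a,b$ and an $m$ such that $g\,\theta^{n+m}(a)=\theta^{n+m}(b)$ and $\theta^m(a)$ contains every letter. Lemma~\ref{lem:blockwise}, with $P=\theta^m(a)$ and $R=\theta^m(b)$, shows that $g$ maps every $n$-supertile to an $n$-supertile. Since $g$ is injective, (ii) follows.

Assume (ii). Choose a column $\theta^m_{A\odot\bp}$ whose image $M$ has $c_\theta$ elements, choose a letter $a_0$, and put $a=\theta^m_{\bp}(a_0)$. For each $n$, there is a letter $b$ with $g\,\theta^{n+m}(a_0)=\theta^{n+m}(b)$. Lemma~\ref{lem:blockwise} then gives
\[
g\,\theta^n(a)=\theta^n(b_n),\qquad\text{where }b_n=\theta^m_{A\odot\bp}(b)\in M.
\]
Among any $c_\theta+1$ consecutive terms $b_n$, two are equal. Hence $b_n=b_{n+r}$ for some $1\leqslant r\leqslant c_\theta$ and some $n$ so large that $\theta^n(a)$ contains every letter. Lemma~\ref{lem:cancel} yields $(C_r)$, which is (iii).
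\end{proof}

The bound in (iii) cannot be improved, even in the range $1<c_\theta<|\A|$.

\begin{example}
Let $c\geqslant2$, and let $\varrho\colon0\mapsto01,\ 1\mapsto00$ be the period doubling substitution. On $\A=(\Z/c\Z)\times\{0,1\}$, define the $2\times2$ block substitution
\[
\theta(a,b)_{(i,j)}=(a+i,\varrho(b)_j).
\]
It is the product of a generalised Thue--Morse substitution and $\varrho$. Both are primitive and aperiodic \cite{AS,BG}, hence so is $\theta$. If $s(i)$ denotes the binary digit sum of $i$, then $\theta^n(a,b)_{(i,j)}=(a+s(i),\varrho^n(b)_j)$. The first component is bijective in $a$ and the first column of $\varrho$ is constant, so $c_\theta=c$.

Take $\tau(a,b)=(-a,b)$ and $A=\mathrm{diag}(-1,1)$. From $s(2^n-1-i)=n-s(i)$, we get
\[
g\,\theta^n(a,b)=\theta^n(-a-n,b).
\]
Thus $g$ permutes the supertiles of every level, while $(C_r)$ holds only when $c$ divides $r$. \exend
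\end{example}

\section{Minimal sets}\label{sec:minsets}

This section is not needed for the theorems above. It shows that the criterion of \cite[Sec.~3.3]{BLM25}, which extends that of \cite{MY}, is Eq.~\eqref{eq:level-one} written in coordinates.

A \emph{minimal set} is a set $\theta^n_{\bi}(\A)$ with $c_\theta$ elements. By Eq.~\eqref{eq:blocks}, a composition of columns is a column of a power of $\theta$. Every column therefore maps each minimal set bijectively onto a minimal set. Together with primitivity, this shows that the minimal sets cover $\A$.

Fix a column $\iota=\theta^k_{\bi}$ whose image is a minimal set, and put $\bar\iota=\theta^k_{A\odot\bi}$. If $g$ is supertile-shuffling, then $\tau\circ\iota=\bar\iota\circ\tau$, so we may restrict to those $A$ for which the image of $\bar\iota$ is minimal too. Choose bijections $\nu_0$ and $\bar\nu_0$ from the two images to $[c_\theta]=\{1,\dots,c_\theta\}$. The \emph{encodings} $\nu=\nu_0\circ\iota$ and $\bar\nu=\bar\nu_0\circ\bar\iota$ map each minimal set $M$ bijectively onto $[c_\theta]$. In the notation of \cite{BLM25}, set
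\[
\beta^{-1}_{M,\bj}=\nu\circ\theta_{\bj}\circ(\nu|_M)^{-1}\qquad\text{and}\qquad\bar\beta^{-1}_{M,\bj}=\bar\nu\circ\theta_{\bj}\circ(\bar\nu|_M)^{-1}.
\]

\begin{proposition}\label{prop:minsets}
The pair $(\tau,A)$ is supertile-shuffling if and only if $\tau$ permutes the minimal sets and the following hold, for every minimal set $M$ and every $\bj\in\D$.
\begin{enumerate}
\item[\textnormal{(1)}] $\tau[\theta_{\bj}(M)]=\theta_{A\odot\bj}(\tau[M])$.
\item[\textnormal{(2)}] There is a permutation $\tau'$ of $[c_\theta]$ with $\tau'\circ\nu=\bar\nu\circ\tau$.
\item[\textnormal{(3)}] $\tau'\circ\beta^{-1}_{M,\bj}=\bar\beta^{-1}_{\tau[M],A\odot\bj}\circ\tau'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\tau$ permutes the minimal sets and that (2) holds. Evaluating both sides of (3) at $\nu(a)$, for $a\in M$, shows that (3) is equivalent to
\begin{equation}\label{eq:codes}
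\bar\nu\big(\tau(\theta_{\bj}(a))\big)=\bar\nu\big(\theta_{A\odot\bj}(\tau(a))\big)\qquad\text{for all }a\in M.
\end{equation}
Under (1), the two arguments of $\bar\nu$ lie in the same minimal set, on which $\bar\nu$ is injective. As the minimal sets cover $\A$, conditions (1)--(3) imply Eq.~\eqref{eq:level-one}, and Theorem~\ref{thm:main} applies.

Conversely, a supertile-shuffling pair satisfies every $(C_n)$, by Theorem~\ref{thm:main} and Proposition~\ref{prop:forward}. Hence $\tau$ permutes the minimal sets, (2) holds with $\tau'=\bar\nu_0\circ\tau\circ\nu_0^{-1}$, and both (1) and Eq.~\eqref{eq:codes} follow from Eq.~\eqref{eq:level-one}.
\end{proof}

\begin{remark}
In \cite{BLM25}, the column $\bar\iota$ and condition (3) are written with $A^{-1}$ in place of $A$. We use the orientation that matches Definition~\ref{def:shuffling}. The two agree for involutions, and in particular in dimension one.
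\end{remark}

\end{document}
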